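\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\begin{document}

\title{Exact Wave-Particle Duality in Asymmetric Multipath Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Path information stored in a detector lowers the coherence of a particle in an interferometer. The trade-off is known exactly for two unequally probable paths, but the standard multipath relations take no account of asymmetry. For any number $n$ of paths, with any given probabilities, we find all pairs of values that the coherence and the optimal probability of unambiguous path discrimination can take. The upper boundary consists of $n$ duality relations, each saturated by explicit pure states. Pure states also have an exact lower boundary, which is fixed by the two weakest paths and, for $n\ge3$, drops abruptly to zero. The upper boundary is further obtained for every permitted rate of errors. The known two-path and multipath relations follow as special cases.
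\end{abstract}

\maketitle

\section{Introduction}

According to Bohr's principle of complementarity \cite{bohr}, a quantum object, or quanton, cannot fully display its wave and particle aspects in one experiment. The intermediate situations were first studied by Wootters and Zurek \cite{wootters}. Later work \cite{greenberger,jsv,englert} led to the two-path relation
\begin{equation}
\cD^2+\cV^2\le 1. \label{englert}
\end{equation}
Here $\cV$ is the fringe visibility and $\cD=2P_g-1$, where $P_g$ is the best probability of guessing the path.

One may instead ask for the best probability $\cD_Q$ of identifying the path with certainty. Menon and Qureshi \cite{menon} did so for two paths of probabilities $p_1\ge p_2$. For pure states they obtained
\begin{equation}
\begin{aligned}
\cD_Q+\cV&=1 &&\text{if } \cV\le 2p_2,\\
\frac{\cD_Q}{p_1}+\frac{\cV^2}{4p_1p_2}&=1 &&\text{if } \cV>2p_2 ,
\end{aligned}\label{mq}
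\end{equation}
and for mixed states the corresponding inequalities. Duality with asymmetric beams has since been tested with photons \cite{chen}. Reference \cite{review} is a recent review.

For $n$ paths the visibility is replaced by the normalized $\ell_1$ coherence $\cC$. Bera \emph{et al.} \cite{bera}, using a bound of Zhang \emph{et al.} \cite{zhang}, showed that
\begin{equation}
\cD_Q+\cC\le 1. \label{bera}
\end{equation}
Multipath relations of this kind become equalities when the distinguishability is defined through an upper bound on the success probability \cite{bera,nslit,visibility}, but in general no measurement reaches that bound. For the guessing probability, Bagan \emph{et al.} \cite{games} improved on Ref.~\cite{bagan} with a relation that reads, in our notation,
\begin{equation}
\sqrt{1+(n-1)\cC}\le\sqrt{P_g}+\sqrt{(n-1)(1-P_g)}. \label{games}
\end{equation}
Both (\ref{bera}) and (\ref{games}) are tight if the path probabilities may be chosen freely. They need not be tight for a given asymmetric beam, and (\ref{bera}) misses the second line of (\ref{mq}) already for $n=2$.

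There are also entropic relations that allow both errors and inconclusive results, and become tight for large $n$ \cite{entropic}. Exact which-path knowledge has been studied for equiprobable symmetric detector states \cite{melo}, and attainable regions have been found for two paths with a noisy qubit detector \cite{siddiqui}. To our knowledge, the exact counterpart of (\ref{mq}) for more than two paths has not been found. One obstacle is that no closed formula is known for the optimal discrimination of $n$ general states.

Our aim is to find this counterpart. For every $n$ and every set of path probabilities, we determine the whole set of possible pairs $(\cC,\cD_Q)$, for pure and for mixed states. We then find the exact upper boundary for an arbitrary error margin, which sharpens (\ref{games}) as well.

\section{Many unequal paths}

Let the orthonormal states $|1\rangle,\dots,|n\rangle$, $n\ge2$, represent the paths. We label them so that their probabilities satisfy
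\begin{equation}
p_1\ge p_2\ge\dots\ge p_n>0 .
\end{equation}
These probabilities are held fixed throughout. They refer to the quanton after the slits, and so include the effect of both unequal illumination and unequal slit widths. In the notation of Ref.~\cite{menon} they are the $c_i^2$.

The path detector may have any finite dimension. We write $\Omega$ for the joint state of quanton and detector, and $\rho=\Tr_d\Omega$ for the state of the quanton, so that $\rho_{ii}=p_i$. A pure joint state has the form
\begin{equation}
|\Psi\rangle=\sum_i\sqrt{p_i}\,|i\rangle|d_i\rangle , \label{pure}
\end{equation}
with normalized $|d_i\rangle$. Up to an isometry on the detector, it is specified by the Gram matrix
\begin{equation}
G_{ij}=\sqrt{p_ip_j}\,\langle d_i|d_j\rangle=\rho_{ji}.
\end{equation}
Every positive semidefinite matrix with diagonal $(p_1,\dots,p_n)$ is the Gram matrix of such a state.

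\section{Reading the path detector}

A readout of the detector is a set of positive operators $\Pi_0,\Pi_1,\dots,\Pi_n$ that sum to the identity. Outcome $k\ge1$ announces path $k$, and outcome $0$ is inconclusive. The joint probability of path $i$ and outcome $k$ is
\begin{equation}
P_{ik}=\Tr\big[\Omega\,(|i\rangle\langle i|\otimes\Pi_k)\big].
\end{equation}
We call any nonnegative array $P_{ik}$ with row sums $\sum_{k=0}^nP_{ik}=p_i$ a \emph{table}. Its probabilities of success, failure and error are
\begin{equation}
P_s=\sum_iP_{ii},\quad P_f=\sum_iP_{i0},\quad P_e=1-P_s-P_f .
\end{equation}

Following the scheme of discrimination with an error margin \cite{hayashi,sugimoto}, we define the distinguishability of a given state as
\begin{equation}
\cD_\epsilon=\max\{P_s:\ P_e\le\epsilon\},
\end{equation}
where the maximum is over all readouts. The case $\epsilon=0$ is unambiguous discrimination \cite{uqsd}, so $\cD_Q=\cD_0$. Always announcing path 1 gives $P_e=1-p_1$. Hence $\cD_\epsilon=P_g$ for $\epsilon\ge1-p_1$, and it suffices to consider $0\le\epsilon\le1-p_1$.

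\section{Path discrimination without errors}

For a pure state, $\cD_Q$ has a known description in terms of the Gram matrix \cite{duan}. We recall its short derivation.

If a readout makes no errors, then $\Pi_k|d_i\rangle=0$ whenever $k\ge1$ and $i\ne k$. With $s_i=P_{ii}$, the matrix $G-\diag(s)$ then has entries $\sqrt{p_ip_j}\langle d_i|\Pi_0|d_j\rangle$, and is positive semidefinite.

Conversely, suppose that $s_i\ge0$ and $G-\diag(s)\ge0$. Write the latter as the Gram matrix of vectors $|\phi_i\rangle$, and take orthonormal vectors $|q_i\rangle$ orthogonal to all of them. The vectors $\sqrt{s_i}|q_i\rangle+|\phi_i\rangle$ have Gram matrix $G$, so they are the images of $\sqrt{p_i}|d_i\rangle$ under an isometry. Projecting onto the $|q_i\rangle$ gives an error-free readout with $P_{ii}=s_i$. Therefore
\begin{equation}
\cD_Q=\max\Big\{\sum_is_i:\ s_i\ge0,\ G-\diag(s)\ge0\Big\}. \label{sdp}
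\end{equation}

\section{Interference and coherence}

We measure the wave nature by the $\ell_1$ coherence \cite{baumgratz,bera},
\begin{equation}
L=\sum_{i\ne j}|\rho_{ij}|,\qquad \cC=\frac{L}{n-1}.
\end{equation}
It cannot exceed the \emph{a priori} value
\begin{equation}
L_0=\sum_{i\ne j}\sqrt{p_ip_j}.
\end{equation}
If the paths are recombined with equal weights and adjustable phases, the intensity is proportional to $\sum_{ij}\rho_{ij}e^{\mathrm i(\varphi_i-\varphi_j)}$. For $n=2$ the fringe visibility is $\cV=L=\cC$. For any $n$, the ratio of the peak to the phase-averaged intensity is at most $1+L$, and equals $1+L$ if all $\rho_{ij}\ge0$ (compare Ref.~\cite{paul}). All the extremal states below have this property, so their coherence can be read from the fringes.

We next relate the coherence to the table, by a standard positivity estimate. For any state and any readout, the matrices $\sigma^{(k)}=\Tr_d[\Omega(1\otimes\Pi_k)]$ are positive semidefinite, have diagonal entries $P_{ik}$, and sum to $\rho$. Hence $|\rho_{ij}|\le\sum_k\sqrt{P_{ik}P_{jk}}$. Summing over all $i$ and $j$ gives
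\begin{equation}
1+L\le W(P)\equiv\sum_{k=0}^n\Big(\sum_i\sqrt{P_{ik}}\Big)^2 . \label{W}
\end{equation}

Conversely, given any table, choose the detector states
\begin{equation}
\sqrt{p_i}\,|d_i\rangle=\sum_{k=0}^n\sqrt{P_{ik}}\,|q_k\rangle , \label{realize}
\end{equation}
with orthonormal $|q_k\rangle$. The readout $\Pi_k=|q_k\rangle\langle q_k|$ reproduces the table, and $G_{ij}=\sum_k\sqrt{P_{ik}P_{jk}}\ge0$. Thus every table is realized by a pure state with equality in (\ref{W}).

Two properties of $W$ will be needed. It is concave, because $\sqrt{xy}$ is concave. Also, the Cauchy-Schwarz inequality for each pair of rows gives $W\le1+L_0$, with equality exactly when $P_{ik}=p_iw_k$ for some probabilities $w_k$.

\section{Exact duality relations}

\subsection{The largest distinguishability}

We begin with the familiar ``water-filling'' maximization. Suppose $\sum_i\sqrt{x_i}$ is to be maximized subject to $0\le x_i\le b_i$ and $\sum_ix_i=X$, where $0<X\le\sum_i b_i$. Choose $t>0$ such that $\sum_i\min(b_i,t)=X$. On $[0,b_i]$ the function $\sqrt x-x/(2\sqrt t)$ has its only maximum at $\min(b_i,t)$. Summing over $i$ shows that the unique solution is
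\begin{equation}
x_i=\min(b_i,t). \label{water}
\end{equation}
The same holds trivially for $X=0$, with $t=0$.

For $0\le Q\le1$ we accordingly define
\begin{equation}
f_i(Q)=\min(p_i,t),\qquad \sum_if_i(Q)=Q, \label{f}
\end{equation}
with $0\le t\le p_1$, and
\begin{equation}
U(Q)=\sum_{i\ne j}\sqrt{f_i(Q)f_j(Q)} .
\end{equation}
As $t$ runs from $0$ to $p_1$, both $Q$ and $U$ increase continuously and strictly, from $0$ to $1$ and from $0$ to $L_0$ respectively. So $U$ has an inverse on $[0,L_0]$.

Now take any state, pure or mixed, with an optimal error-free readout, and put $Q=1-\cD_Q$. A column $k\ge1$ of the table has at most one nonzero entry, so these columns contribute $1-Q$ to $W$. The entries $P_{i0}\le p_i$ sum to $Q$. Equations (\ref{W}) and (\ref{water}) then give
\[
L\le\Big(\sum_i\sqrt{P_{i0}}\Big)^2-Q\le U(Q),
\]
that is,
\begin{equation}
\cD_Q\le\cD_+(L)\equiv1-U^{-1}(L). \label{upper}
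\end{equation}

To see that this is the exact boundary, fix $L\in[0,L_0]$, let $f_i=f_i(U^{-1}(L))$, and choose
\begin{equation}
\sqrt{p_i}\,|d_i\rangle=\sqrt{p_i-f_i}\,|q_i\rangle+\sqrt{f_i}\,|q_0\rangle . \label{best}
\end{equation}
This state has $G_{ij}=\sqrt{f_if_j}$ for $i\ne j$, so its coherence is $L$. A measurement in the basis $|q_k\rangle$ makes no errors and succeeds with probability $\cD_+(L)$. By (\ref{upper}), no readout does better.

The boundary is easily written out. Define
\begin{gather*}
S_k=\sum_{i>k}\sqrt{p_i},\qquad T_k=\sum_{i>k}p_i,\\
Q_k=kp_k+T_k,\qquad Q_{n+1}=0 .
\end{gather*}
In the range $Q_{k+1}\le1-\cD_Q\le Q_k$, Eq.~(\ref{f}) gives $t=(1-\cD_Q-T_k)/k$. We arrive at $n$ duality relations, one for each range $k=1,\dots,n$:
\begin{multline}
(n-1)\,\cC+1-\cD_Q\\
\le\Big[S_k+\sqrt{k(1-\cD_Q-T_k)}\Big]^2 . \label{branches}
\end{multline}
They can be collected in the single formula
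\begin{equation}
\cD_Q+\cC\le1-\frac1{n-1}\sum_{i<j}\big(\sqrt{f_i}-\sqrt{f_j}\big)^2, \label{compact}
\end{equation}
with $f_i=f_i(1-\cD_Q)$.

The relation for $k=n$ is (\ref{bera}). The correction in (\ref{compact}) vanishes only if all $f_i$ are equal. Hence (\ref{bera}) can be saturated if and only if $\cD_Q\ge1-np_n$, and (\ref{compact}) is strictly stronger everywhere else.

\subsection{The smallest distinguishability: case $L\le L_c$}

For two paths in a pure state, the coherence determines $\cD_Q$. For more paths it does not, and we ask how much path information is guaranteed. The answer changes at
\begin{equation}
L_c=2\sqrt{p_{n-1}p_n}.
\end{equation}

Consider a pure state with $L\le L_c$. Put $R=L/2=\sum_{i<j}|G_{ij}|$ and $\tau=\max(1,R/p_n)$. For each pair $i<j$, place the positive semidefinite block
\begin{equation}
\begin{pmatrix}\tau|G_{ij}|&G_{ij}\\ G_{ji}&|G_{ij}|/\tau\end{pmatrix}
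\end{equation}
in rows and columns $i,j$ of an otherwise vanishing matrix. The sum $M$ of these matrices is positive semidefinite, and agrees with $G$ off the diagonal. Since $\tau\ge1$ and $R^2\le p_{n-1}p_n$, its diagonal obeys
\begin{align*}
M_{nn}&\le R/\tau\le p_n,\\
M_{ii}&\le\tau R=\max(R,R^2/p_n)\le p_{n-1}\le p_i
\end{align*}
for $i<n$. Thus $s_i=p_i-M_{ii}$ is admissible in (\ref{sdp}), and
\begin{equation}
\cD_Q\ge1-\Tr M=1-(\tau+1/\tau)R. \label{lowerproof}
\end{equation}

This bound is attained. Let $G_{n-1,n}=G_{n,n-1}=R$ be the only nonzero off-diagonal entries, which is allowed because $R^2\le p_{n-1}p_n$. For $R>0$, any admissible $s$ has $y=p_n-s_n\in(0,p_n]$ and $p_{n-1}-s_{n-1}\ge R^2/y$. The failure probability is therefore at least $y+R^2/y$. On $(0,p_n]$ this is smallest at $y=R/\tau$, where it equals $(\tau+1/\tau)R$. The case $R=0$ is trivial.

\subsection{The smallest distinguishability: case $L>L_c$}

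This case occurs only for $n\ge3$. For $0\le\eta\le1$, let $|d_1\rangle,\dots,|d_{n-1}\rangle$ be unit vectors whose mutual overlaps all equal $\eta$, and let
\begin{equation}
|d_n\rangle\propto|d_{n-1}\rangle+\eta\sum_{i\le n-2}|d_i\rangle ,
\end{equation}
with a positive normalization factor. All $G_{ij}$ are nonnegative and continuous in $\eta$. At $\eta=0$ we have $L=L_c$. At $\eta=1$ all detector states coincide and $L=L_0$. So every $L\in(L_c,L_0]$ occurs for some $\eta>0$.

For $\eta>0$, each $|d_k\rangle$ is a linear combination of the other detector states. An error-free $\Pi_k$ annihilates those states, and hence $|d_k\rangle$ too. Thus $\cD_Q=0$.

Combining the two cases, the least distinguishability of a pure state is
\begin{equation}
\cD_-(L)=\begin{cases}
1-L,&0\le L\le2p_n,\\[2pt]
1-p_n-\dfrac{L^2}{4p_n},&2p_n\le L\le L_c,\\[6pt]
0,&L_c<L\le L_0 .
\end{cases} \label{lower}
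\end{equation}

\subsection{The complete region (pure/mixed)}

It remains to fill the space between the boundaries. Fix $L$, and let $G_+$ and $G_-$ be the Gram matrices constructed above that attain $\cD_+(L)$ and $\cD_-(L)$. Both have nonnegative entries. For $0\le\theta\le1$, the matrix $\theta G_++(1-\theta)G_-$ is therefore the Gram matrix of a \emph{pure} state with the same $p_i$ and the same $L$. Call its distinguishability $g(\theta)$.

Mixtures of admissible vectors in (\ref{sdp}) are admissible for the mixture of the matrices, so $g$ is concave. It is also upper semicontinuous. Indeed, along any convergent sequence of values of $\theta$, the optimal vectors $s$ have a convergent subsequence, whose limit is admissible. A concave, upper semicontinuous function on $[0,1]$ is continuous. So $g$ takes every value between $\cD_-(L)$ and $\cD_+(L)$.

For mixed states, let $|\Psi_+\rangle$ be the state defined by (\ref{best}), with reduced state $\rho_+$. Take a detector state $|b\rangle$ orthogonal to all $|q_k\rangle$, and put
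\begin{equation}
\Omega=w|\Psi_+\rangle\langle\Psi_+|+(1-w)\,\rho_+\otimes|b\rangle\langle b|
\end{equation}
with $0\le w<1$. The coherence does not depend on $w$. The state $|b\rangle$ occurs on every path, so an error-free readout must be inconclusive on it. Hence $\cD_Q=w\cD_+(L)$.

We have thus proved our first main result. \emph{For any $n$, any path probabilities, and any $L\in[0,L_0]$, the values taken by $\cD_Q$ are exactly}
\begin{equation}
\begin{aligned}
\cD_-(L)&\le\cD_Q\le\cD_+(L)&&\text{for pure states},\\
0&\le\cD_Q\le\cD_+(L)&&\text{for arbitrary states},
\end{aligned}\label{region}
\end{equation}
\emph{with $\cD_\pm$ given by (\ref{upper}) and (\ref{lower}).}

As a check, take $n=2$, where $L_c=L_0$. Then $U(Q)=Q$ for $Q\le2p_2$, and $U(Q)=2\sqrt{p_2(Q-p_2)}$ otherwise. Hence $\cD_+=\cD_-$, and the pure-state region collapses to the two relations (\ref{mq}).

By (\ref{sdp}), $1-\cD_Q$ for a pure joint state is the coherence weight of $\rho$ \cite{weight}, for which a closed formula is known for qubits \cite{yao}. The first line of (\ref{region}) therefore also gives the exact joint range of the coherence weight and the $\ell_1$ coherence, for any prescribed diagonal in any dimension.

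\subsection{How much particle, how much wave?}

The relations (\ref{branches}) have a simple meaning. In the state (\ref{best}), an inconclusive result leaves the quanton in a superposition proportional to $\sum_i\sqrt{f_i}|i\rangle$. These quantons carry all the interference, and do so best when every path contributes equally. A weak path, however, cannot contribute more than its probability $p_i$. As the coherence is raised, the paths are used up in turn, beginning with the weakest. In the $k$th range only the $k$ strongest paths are ever identified.

As an example, take $(p_1,p_2,p_3)=(36,9,4)/49$. At $\cC=31/49$, relation (\ref{bera}) allows $\cD_Q=18/49$. The true maximum, reached at $t=25/49$, is $11/49$. At $\cC=6/49$, which is $L=L_c$, every pure state has $36/49\le\cD_Q\le43/49$. At any larger coherence there are pure states for which the path can never be identified with certainty.

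The improvement over (\ref{bera}) can be large. Take two equally strong paths, and let the probabilities of the other $n-2$ tend to zero. Then $U(Q)\to Q$, whereas (\ref{bera}) only gives $L\le(n-1)Q$. The earlier relation overestimates the possible coherence by a factor approaching $n-1$.

\section{Allowing for errors}

We now fix an error margin $0\le\epsilon\le1-p_1$. An experimenter who ignores the detector can announce path 1 in a fraction $\epsilon/(1-p_1)$ of the runs. So every state has
\begin{equation}
\cD_\epsilon\ge B\equiv\frac{\epsilon p_1}{1-p_1}.
\end{equation}
For $P_s,P_e\ge0$ with $P_s+P_e\le1$ and $P_e\le1-p_1$, define
\begin{multline}
\Phi(P_s,P_e)=\max\Big[\Big(\sum_{i=1}^n\sqrt{f_i}\Big)^2\\
+\Big(\sqrt{P_s}+\sum_{i=2}^n\sqrt{e_i}\Big)^2\Big]. \label{Phi}
\end{multline}
Here $f_1,\dots,f_n$ and $e_2,\dots,e_n$ are nonnegative variables, subject to
\begin{equation}
\begin{gathered}
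\sum_{i=1}^nf_i=1-P_s-P_e,\qquad\sum_{i=2}^ne_i=P_e,\\
f_i+e_i\le p_i\quad(i\ge2).
\end{gathered}\label{constraints}
\end{equation}
This is a concave maximization over a nonempty polytope, and involves no states or measurements. We show that it gives the exact boundary.

\subsection{The bound}

Take any state and a readout that attains $\cD_\epsilon$. Its table has two properties. First, $P_{kk}$ is a largest entry of column $k$ for each $k\ge1$. Otherwise, renaming that outcome would raise $P_s$ and lower $P_e$. Second, $P_e=\min(\epsilon,1-P_s)$. Otherwise $P_e<\epsilon$ and $P_f>0$, and guessing in a small fraction of the inconclusive runs would raise $P_s$.

We first bound the contribution of the conclusive columns to $W$. This step is an instance of the sharp Fano inequalities with a fixed marginal, due to Ho and Verd\'u \cite{ho} and Sakai \cite{sakai}, and we include its proof. Put $f_i=P_{i0}$ and $c_i=p_i-f_i$, and let $c_{(1)}\ge\dots\ge c_{(n)}$ be the $c_i$ in decreasing order. Let $a_{jk}$ be the $j$th largest entry of column $k\ge1$, and put $y_j=\sum_{k\ge1}a_{jk}$. Then $y_1=P_s$, $\sum_{j\ge2}y_j=P_e$, and $y_j$ is nonincreasing in $j$. The triangle inequality for the vectors $(\sqrt{a_{j1}},\dots,\sqrt{a_{jn}})$ gives
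\begin{equation}
\sum_{k\ge1}\Big(\sum_i\sqrt{P_{ik}}\Big)^2\le\Big(\sum_j\sqrt{y_j}\Big)^2 . \label{triangle}
\end{equation}
The $r$ largest entries of a column sum to at least as much as any other $r$ entries. So $\sum_{j\le r}y_j\ge\sum_{j\le r}c_{(j)}$, and since the totals agree,
\begin{equation}
\sum_{j>r}y_j\le\sum_{j>r}c_{(j)}. \label{tails}
\end{equation}

By the case $r=1$, there is a $u\in[0,c_{(2)}]$ such that the numbers $z_j=\min(c_{(j)},u)$, $j\ge2$, sum to $P_e$. Let $m$ be the last index with $c_{(m)}\ge u$, and let $\Delta_r=\sum_{j=2}^r(y_j-z_j)$. For $r\ge m$, (\ref{tails}) gives $\Delta_r\ge0$. For $1\le r\le m$, the sequence $\Delta_r$ is concave, because its increments $y_r-u$ do not increase. As $\Delta_1=0$ and $\Delta_m\ge0$, it is nonnegative there too. Thus $(y_2,\dots,y_n)$ majorizes $(z_2,\dots,z_n)$, and concavity of the square root gives $\sum_{j\ge2}\sqrt{y_j}\le\sum_{j\ge2}\sqrt{z_j}$.

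Let $l$ be a path with $c_l=c_{(1)}$, and put $e_i=\min(c_i,u)$ for $i\ne l$. Together with (\ref{triangle}), we have shown that
\begin{equation}
W\le\Big(\sum_i\sqrt{f_i}\Big)^2+\Big(\sqrt{P_s}+\sum_{i\ne l}\sqrt{e_i}\Big)^2, \label{almost}
\end{equation}
where $\sum_{i\ne l}e_i=P_e$, and $f_i+e_i\le p_i$ for $i\ne l$. If $l=1$, these are the constraints (\ref{constraints}).

If $l\ne1$, let $\delta=c_l-c_1$. Since $p_1\ge p_l$, we have $0\le\delta\le f_1-f_l$. Replace $f_1$ by $f_1-\delta$ and $f_l$ by $f_l+\delta$. The new values lie between the old ones and have the same sum, so $\sum_i\sqrt{f_i}$ does not decrease. Now rename $e_1$ as $e_l$. The constraint for path $l$ holds because, in the old variables, $f_l+\delta+e_1\le f_l+c_l=p_l$.

In both cases $W\le\Phi(P_s,P_e)$, and (\ref{W}) yields the duality relation
\begin{equation}
1+(n-1)\,\cC\le\Phi\big(\cD_\epsilon,\min(\epsilon,1-\cD_\epsilon)\big). \label{margin}
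\end{equation}

\subsection{Saturation}

We first construct, for any $P_s$ and $P_e$ in the domain of $\Phi$, a table with these probabilities and with $W=\Phi(P_s,P_e)$. Let $(f,e)$ attain the maximum in (\ref{Phi}), and put $h_i=p_i-f_i-e_i\ge0$ for $i\ge2$. By (\ref{constraints}),
\begin{equation}
\sum_{i\ge2}h_i=P_s+f_1-p_1. \label{slack}
\end{equation}

Suppose the set $I=\{i\ge2:h_i>0\}$ is not empty. The $e_i$ with $i\in I$ then have a common value $v$, since otherwise a small transfer from a larger to a smaller one would increase (\ref{Phi}). Likewise $f_1\le f_i$ for $i\in I$, since otherwise a small transfer from $f_1$ to $f_i$ would increase it. For $i\in I$ it follows that
\[
p_1\ge p_i>f_i+v\ge f_1+v .
\]
Equation (\ref{slack}) now gives $0<\sum_ih_i<P_s-v$. We may therefore define probabilities by $\pi_i=h_i/(P_s-v)$ for $i\in I$, $\pi_i=0$ for all other $i\ge2$, and $\pi_1=1-\sum_{i\ge2}\pi_i$. If $I$ is empty, we set $\pi_1=1$ and all other $\pi_i=0$.

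Let column $0$ of the table be $(f_1,\dots,f_n)$. For $k\ge1$, let column $k$ be $\pi_k$ times the vector $(P_s,e_2,\dots,e_n)$, with its first and $k$th entries exchanged. Row $i\ge2$ sums to
\[
f_i+e_i+\pi_i(P_s-e_i)=p_i .
\]
All entries sum to one, so row 1 sums to $p_1$. This table has success probability $P_s$, error probability $P_e$, and $W=\Phi(P_s,P_e)$.

We must still exclude a better readout of the corresponding state. Let $F(D)$ be the maximum of $W$ over tables with $P_s\ge D$ and $P_e\le\epsilon$. It is concave on $[0,1]$, because $W$ is concave and the constraints are linear. The blind strategy above shows that $F(B)=1+L_0$. Conversely, a table with $W=1+L_0$ has $P_{ik}=p_iw_k$, and then
\[
P_s=\sum_{k\ge1}w_kp_k\le\frac{p_1}{1-p_1}\sum_{k\ge1}w_k(1-p_k)=\frac{p_1P_e}{1-p_1}.
\]
So $F(D)<F(B)$ for all $D>B$. By concavity, $F$ is strictly decreasing on $[B,1]$.

For $D\in[B,1]$, take a table that attains $F(D)$ and form the pure state (\ref{realize}). It has $1+L=F(D)$ and $\cD_\epsilon\ge D$. Applying (\ref{W}) to its optimal readout gives $F(D)\le F(\cD_\epsilon)$, which forces $\cD_\epsilon=D$. Relation (\ref{margin}) then says that $F(D)\le\Phi(D,\min(\epsilon,1-D))$. The table constructed above gives the opposite inequality, so the two are equal.

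This proves our second main result. \emph{For any $n$, any path probabilities, and any $0\le\epsilon\le1-p_1$, all states obey (\ref{margin}). For every possible value of $\cD_\epsilon$, that is, every value in $[B,1]$, some pure state attains equality.}

\subsection{Closed forms}

For $\epsilon=0$, relation (\ref{margin}) is (\ref{upper}). For $\epsilon=1-p_1$ we have $\cD_\epsilon=P_g$ and all $f_i=0$. Equation (\ref{water}) then gives the exact duality relation for the guessing probability,
\begin{equation}
\sqrt{1+(n-1)\cC}\le\sqrt{P_g}+\sum_{i=2}^n\sqrt{\min(p_i,u)}, \label{guess}
\end{equation}
where $u$ is fixed by $\sum_{i\ge2}\min(p_i,u)=1-P_g$. It coincides with (\ref{games}) when $1-P_g\le(n-1)p_n$. Otherwise the terms of the sum are unequal, and (\ref{guess}) is strictly stronger. For $n=2$ it reduces to (\ref{englert}).

For a general margin, write $P_s=\cD_\epsilon$ and $P_e=\min(\epsilon,1-\cD_\epsilon)$. If the constraints $f_i+e_i\le p_i$ are dropped, the unique maximum in (\ref{Phi}) has $f_i=P_f/n$ and $e_i=P_e/(n-1)$. Hence
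\begin{equation}
1+(n-1)\cC\le nP_f+\Big(\sqrt{P_s}+\sqrt{(n-1)P_e}\Big)^2 ,
\end{equation}
and this is the exact boundary if and only if $P_f/n+P_e/(n-1)\le p_n$.

For $n=2$ the maximum is at $f_2=\min(P_f/2,\,p_2-P_e)$, so that
\[
\cV\le2\sqrt{P_sP_e}+2\sqrt{f_2(P_f-f_2)} .
\]
The underlying discrimination problem for two pure states was solved in Ref.~\cite{sugimoto}.

\section{Conclusion}

We have found all values of coherence and unambiguous distinguishability that are possible in an $n$-path interferometer with given path probabilities. The two relations of Menon and Qureshi generalize in two different ways, which coincide for $n=2$. As upper bounds they become the $n$ relations (\ref{branches}), of which the known linear relation is one. As lower bounds for pure states they become (\ref{lower}), which depends only on the two weakest paths. Everything between the two boundaries is realized by pure states.

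We have also found the exact upper boundary for every error margin. It is explicit for unambiguous discrimination, for minimum-error discrimination, for two paths, and for weak asymmetry. In the remaining cases it is the concave maximization (\ref{Phi}). We have not determined the lower boundary for pure states when errors are allowed.

\end{document}
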